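# Short proofs of the Muhly–Solel theorems on matricial functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muhly and Solel proved that an intertwiner-preserving function on the absolutely continuous representations of a Hardy algebra $H^\infty(E)$ is a Berezin transform. They also proved that a locally uniformly bounded such function on a matricial disc is a tensorial power series. We give short proofs of both theorems, under weaker hypotheses. The proofs use no duality of correspondences, no commutant theorem for $H^\infty(E)$, no structure theory of absolutely continuous representations, and no higher-order difference calculus.

## 1. The theorems

We work in the setting of [MS13], with theorem numbers taken from its arXiv version. Thus $M$ is a $W^*$-algebra with separable predual, and $E$ is a countably generated $W^*$-correspondence over $M$ with faithful unital left action. Representations of $M$ are normal and unital, and act on separable Hilbert spaces. An *$M$-map* is a bounded operator intertwining two of them.

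The tensor powers $E^{\otimes k}$ are the self-dual ones, with $E^{\otimes0}=M$. For $\theta\in E^{\otimes k}$ put $L_\theta h=\theta\otimes h$. Every $M$-map $C$ satisfies $(1\otimes C)L_\theta=L_\theta C$.

A *point over* a representation $\sigma$ is an $M$-map $z:E\otimes H_\sigma\to H_\sigma$. Its powers $z^{(k)}:E^{\otimes k}\otimes H_\sigma\to H_\sigma$ are given by
$$z^{(0)}=I,\qquad z^{(k+1)}=z(1\otimes z^{(k)}).$$
An *intertwiner* $C:z\to w$ is an $M$-map with $Cz=w(1\otimes C)$. We consider functions $f$ that assign an operator $f(z)\in B(H_\sigma)$ to points $z$ over $\sigma$. Such a function is *matricial* if
$$Cf(z)=f(w)C$$
for every intertwiner $C:z\to w$ between points of its domain.

The Hardy algebra $A=H^\infty(E)$ is the ultraweakly closed algebra on the Fock space $\mathcal F(E)$ generated by $M$ and the creation operators $T_\xi$. A point $z$ over $\sigma$ with $\|z\|\le1$ is *absolutely continuous*, written $z\in\mathcal{AC}(\sigma)$, if $A$ has an ultraweakly continuous, completely contractive representation $\rho_z$ with
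$$\rho_z|_M=\sigma,\qquad \rho_z(T_\xi)=zL_\xi\quad(\xi\in E).$$
The intertwiners between such points are exactly the bounded $A$-module maps. Hence the *Berezin transform* $\widehat F(z)=\rho_z(F)$ of any $F\in A$ is matricial.

Call a representation $\pi$ of $M$ *ample* if it is faithful and unitarily equivalent to its countable multiple $\pi^{(\infty)}$.

**Theorem A.** *Let $\Sigma$ be a class of representations of $M$ containing an ample one. Every matricial function on the sets $\mathcal{AC}(\sigma)$, $\sigma\in\Sigma$, equals $\widehat F$ for a unique $F\in H^\infty(E)$.*

This contains the main theorem of [MS13], Theorem 1.3, and its refinement, Theorem 4.4. The latter assumes that $\Sigma$ is closed under direct sums and contains a "special generator", which is a particular ample representation.

We also prove the other principal result of [MS13], Theorem 5.1.

**Theorem B.** *Let $\Sigma$ be closed under finite direct sums. For $\sigma\in\Sigma$ let $\zeta_\sigma$ be a point over $\sigma$, with $\zeta_{\sigma\oplus\tau}=\zeta_\sigma\oplus\zeta_\tau$. Let $0<R\le\infty$, let $f$ be defined on the discs $\|z-\zeta_\sigma\|<R$, and suppose that*
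$$c_r:=\sup\{\|f(z)\|:\sigma\in\Sigma,\ \|z-\zeta_\sigma\|\le r\}<\infty\qquad(0<r<R).$$

1. *If $f$ respects the intertwiners given by scalar matrices, then $f$ is Fréchet analytic on each disc.*
2. *Suppose that $f$ is matricial and that $\zeta$ is central, meaning that every $M$-map $H_\sigma\to H_\tau$ is an intertwiner $\zeta_\sigma\to\zeta_\tau$. Then there are $\theta_k\in E^{\otimes k}$, independent of $\sigma$, such that $\limsup\|\theta_k\|^{1/k}\le 1/R$ and*
$$f(z)=\sum_{k\ge0}(z-\zeta_\sigma)^{(k)}L_{\theta_k}.$$

In [MS13], part (2) also assumes that every $\sigma\in\Sigma$ is faithful. The converse of (2) is immediate, since $C:z\to w$ implies $Cz^{(k)}=w^{(k)}(1\otimes C)$.

## 2. Earlier proofs and what is new

The only earlier proofs I know of Theorems A and B(2) for general $M$ and $E$ are those of [MS13]. The sequel [MS16, Theorem 7.11] gives a weighted analogue of Theorem A, with equality asserted on the open disc. The recent paper [BMS] develops reproducing kernels in the same framework. For $M=\mathbb C$, power series expansions are part of the theory in [KVV].

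**Theorem A.** The proof in [MS13] is a deduction from two substantial theorems:

- An induced representation of $H^\infty(E)$ equals its double commutant [MS04, Corollary 3.10]. This rests on the duality theory of correspondences.
- The space of every absolutely continuous representation is spanned by ranges of intertwiners from one fixed induced representation [MS11, Theorems 4.7 and 4.11].

Given the second theorem, the first can be replaced by the general results of Blecher and Solel [BS], but the second is then still needed.

We use neither theorem and do not reprove them. It is enough that an invariant subspace be the range of an intertwiner from *some* point of the domain, and this is nearly a tautology. We then apply von Neumann's invariant subspace argument to the *graph* of a representation. The non-selfadjoint use of that argument follows [BS, §2]. The idea of recovering an operator algebra from functions on its representations goes back to Takesaki [Ta].

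**Theorem B.** The proof in [MS13, §5] constructs difference operators of all orders, proves their multilinearity, and derives a Taylor formula with remainder. It then proves complete boundedness of the coefficients, linearizes them on module Haagerup tensor products, and applies the duality theorem of [MS04].

We replace all of this by Lemma 1 below, whose core is one polar decomposition. The lemma supplies a value of $f$ at a multiple of the Fock shift, even when that point is outside the domain of $f$. The coefficients $\theta_k$ are read off from the first column of this value.

Several ingredients have precedents. Evaluation at the shift, when the shift is in the domain, appears in [Po] and [MS13, §4]. The operators (4) below are adjoints of the usual Cauchy kernels; see [MS09]. The compression in Lemma 1 is a form of Rota's model [Ro], and related similarity arguments occur in [AM, BMV]. The proof of B(1) is the standard $2\times2$ argument [HKM, KVV], included for completeness.

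Section 6, which is not needed for either theorem, uses Lemma 1 to settle a point left open in [MS13].

## 3. Two standard facts

Let $\pi$ be an ample representation on a space $H$.

**Absorption.** For every representation $\tau$ of $M$,
$$\tau\oplus\pi\cong\pi. \tag{1}$$
Indeed, $\tau$ is a countable sum of cyclic representations, and every normal positive functional on $M$ is a vector functional of $\pi$. So $\tau$ embeds in $\pi^{(\infty)}\cong\pi$. Writing $\pi\cong\tau\oplus\tau'$, we get $\pi\cong\tau^{(\infty)}\oplus\tau'^{(\infty)}$, which gives (1).

**The shift.** Put
$$K=\mathcal F(E)\otimes H=H\oplus(E\otimes H)\oplus(E^{\otimes2}\otimes H)\oplus\cdots,$$
and let $s:E\otimes K\to K$ be the natural isometry onto $K\ominus H$. The map $F\mapsto F\otimes I$ is a faithful normal $*$-representation of the $W^*$-algebra $\mathcal L(\mathcal F(E))$ on $K$ [Pa, Ri]. Hence $s$ is absolutely continuous, with $\rho_s(F)=F\otimes I$. For the same reason, $\rho_s$ is an isometric ultraweak homeomorphism of $A$ onto an ultraweakly closed algebra.

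## 4. Proof of Theorem A

Directly from the definition, the class of representations $\rho_z$ is closed under unitary equivalence, countable direct sums and restriction to closed invariant subspaces. For the last of these, note that an invariant subspace $L$ reduces $M$ and satisfies $z(E\otimes L)\subseteq L$.

Let $\pi\in\Sigma$ be ample. By (1), the shift $s$ is unitarily equivalent to a point $p\in\mathcal{AC}(\pi)$. Fix $z$ in the domain of $f$, and put
$$\rho=\rho_p\oplus\rho_z,\qquad X=f(p)\oplus f(z).$$

*Step 1: $X^{(\infty)}$ preserves every closed invariant subspace $L$ of $\rho^{(\infty)}$.* By (1), the representation $\rho^{(\infty)}|_L\oplus\rho_p$ is unitarily equivalent to $\rho_w$ for some $w\in\mathcal{AC}(\pi)$. Projection onto the first summand gives an $A$-module map $C$ from $\rho_w$ to $\rho^{(\infty)}$ with range $L$. Each coordinate of $C$ is an intertwiner $w\to p$ or $w\to z$. Hence $X^{(\infty)}C=Cf(w)$, and so $X^{(\infty)}L\subseteq L$.

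*Step 2: $X$ is in the ultraweak closure of $\rho(A)$.* Every ultraweakly continuous functional has the form $Y\mapsto\langle Y^{(\infty)}x,y\rangle$. If it annihilates $\rho(A)$, then $y$ is orthogonal to the invariant subspace $L=\overline{\rho^{(\infty)}(A)x}$, which contains $x$. By Step 1 the functional annihilates $X$. The claim follows from the Hahn–Banach theorem.

*Step 3.* Choose a net $F_i\in A$ with $\rho(F_i)\to X$ ultraweakly. Since $\rho_p$ is a homeomorphism onto a closed set, $F_i$ converges to $F:=\rho_p^{-1}(f(p))$. This element does not depend on $z$, and
$$f(z)=\lim\rho_z(F_i)=\rho_z(F).$$
Uniqueness holds because $\rho_p$ is injective. ∎

## 5. Proof of Theorem B

### Part (2)

Translation by a central $\zeta$ does not change the intertwiners, so we may assume $\zeta=0$. Take any ample $\pi$, not necessarily in $\Sigma$, and let $H,K,s$ be as in Section 3. Each $b\in\pi(M)'$ gives an intertwiner $\tilde b=1\otimes b:s\to s$.

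Fix $0<r<R$. A *pair* $(z,W)$ consists of a point $z$ over some $\sigma\in\Sigma$, with $\|z\|\le r$, and an intertwiner $W:rs\to z$.

**Lemma 1.** *There is $T\in B(K)$ with $\|T\|\le c_r$ that commutes with every $\tilde b$ and satisfies*
$$WT=f(z)W\quad\text{for every pair }(z,W). \tag{2}$$

*Proof.* First consider one pair, with $z$ over $\sigma$. Take the polar decomposition $W^*=VD$, where $D=(WW^*)^{1/2}$. Both $D$ and $V:H_\sigma\to K$ are $M$-maps, and
$$W=DV^*,\qquad WV=D.$$
The point $w=V^*(rs)(1\otimes V)$ lies over the same $\sigma$ and has norm at most $r$. So it is in the domain of $f$. Moreover,
$$Dw=W(rs)(1\otimes V)=z(1\otimes WV)=z(1\otimes D).$$
Hence $f(z)D=Df(w)$, and
$$f(z)W=Df(w)V^*=W\,Vf(w)V^*.$$
Thus $Vf(w)V^*$, which has norm at most $c_r$, solves (2) for this pair.

Finitely many pairs $(z_i,W_i)$ combine into the pair $(\bigoplus z_i,\operatorname{col}(W_i))$. A solution for the combined pair is a solution for each $(z_i,W_i)$, because the coordinate projections are intertwiners. In the weak operator topology, each equation in (2) defines a closed set, and the ball of radius $c_r$ is compact. So some $T$ in that ball solves all the equations.

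Let $J=\bigcap\ker W$, the intersection being over all pairs. Replacing $T$ by $P_{J^\perp}T$ preserves (2), so assume that $T$ has range in $J^\perp$. If $(z,W)$ is a pair, then so is $(z,W\tilde b)$. Therefore $J$ is invariant under the $*$-algebra of all $\tilde b$, and hence so is $J^\perp$. Also,
$$W(\tilde bT-T\tilde b)=f(z)W\tilde b-f(z)W\tilde b=0.$$
The commutator therefore has range in $J\cap J^\perp=0$. ∎

*The coefficients.* Let $X_k:H\to E^{\otimes k}\otimes H$ be the components of $T|_H$. They satisfy $X_kb=(1\otimes b)X_k$ for all $b\in\pi(M)'$. So for $\xi\in E^{\otimes k}$ we have $X_k^*L_\xi\in\pi(M)''=\pi(M)$.

The map $\xi\mapsto\pi^{-1}(X_k^*L_\xi)$ is bounded and right $M$-linear. By self-duality it equals $\langle\eta_k,\cdot\rangle$ for some $\eta_k\in E^{\otimes k}$. Thus $X_k^*L_\xi=L_{\eta_k}^*L_\xi$ for all $\xi$, so $X_k=L_{\eta_k}$. (This identification is due to Rieffel [Ri].) Put $\theta_{k,r}=r^{-k}\eta_k$. Since $\pi$ is faithful,
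$$\|\theta_{k,r}\|=r^{-k}\|X_k\|\le c_rr^{-k}. \tag{3}$$

*The expansion.* Let $z$ be a point over $\sigma\in\Sigma$ with $\|z\|<r$, and let $C:H\to H_\sigma$ be an $M$-map. The row
$$W_{z,C}=\big[\,r^{-k}z^{(k)}(1\otimes C)\,\big]_{k\ge0}:K\to H_\sigma \tag{4}$$
is bounded, since its entries decay geometrically. The recursion defining $z^{(k)}$ says that it is an intertwiner $rs\to z$. Restricting (2) to $H$ gives
$$f(z)C=\sum_k r^{-k}z^{(k)}(1\otimes C)L_{\eta_k}=\Big(\sum_kz^{(k)}L_{\theta_{k,r}}\Big)C.$$
By (1) we can choose $C$ surjective. Hence
$$f(z)=\sum_kz^{(k)}L_{\theta_{k,r}}\qquad(\|z\|<r).$$

*Removing $r$.* The operator $z^{(k)}L_{\theta_{k,r}}$ is the $k$-th Taylor coefficient of $t\mapsto f(tz)$ at $0$, so it does not depend on $r$. For each $k$, choose $\theta_k$ among the $\theta_{k,r}$, $0<r<R$, with norm within $1/k!$ of the infimum of their norms. Then $f(z)=\sum z^{(k)}L_{\theta_k}$ whenever $\|z\|<R$. By (3), $\|\theta_k\|\le c_rr^{-k}+1/k!$ for every $r<R$. So $\limsup\|\theta_k\|^{1/k}\le1/R$. ∎

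### Part (1)

Fix $x$ in the disc over $\sigma$, and choose $\delta>0$ with $r:=\|x-\zeta_\sigma\|+2\delta<R$. For $\|u\|\le\delta$ and complex $|t|\le1$, the point
$$Y_t=\begin{pmatrix}x&u\\0&x+tu\end{pmatrix}$$
lies within distance $r$ of $\zeta_{\sigma\oplus\sigma}$. The scalar columns $\binom10$ and $\binom1t$ are intertwiners $x\to Y_t$ and $x+tu\to Y_t$, respectively. Subtracting the top entries of the two resulting identities gives
$$f(x+tu)-f(x)=t\,f(Y_t)_{12}.$$
The right side has norm at most $c_r|t|$, uniformly in $u$. So $f$ is continuous on every disc, including the disc over $\sigma\oplus\sigma$. It follows that
$$\frac{f(x+tu)-f(x)}t\longrightarrow f(Y_0)_{12}\qquad(t\to0).$$
A continuous map from an open subset of a complex Banach space to a complex Banach space that is holomorphic on complex lines is Fréchet analytic [Mu, Theorem 8.7]. ∎

## 6. A by-product

Suppose $\Sigma$ consists of faithful representations but contains no special generator. The introduction of [MS13] says that "additional information appears to be needed" to conclude that a bounded matricial function on the open unit discs is a Berezin transform. In fact none is needed. For $M=\mathbb C$ this is known; see [Po, Theorem 3.1] and [SSS, Theorem 3.1].

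To state the result we recall that every point with $\|z\|<1$ is absolutely continuous [MS04, Corollary 2.14]. For such $z$ we have $\rho_z(T_\theta)=z^{(k)}L_\theta$ for $\theta\in E^{\otimes k}$.

**Corollary C.** *In Theorem B(2), suppose that $\Sigma$ contains a faithful representation. Then the $\theta_k$ are unique. If moreover $\zeta=0$, $R=1$ and $c=\sup\|f(z)\|<\infty$, then $f$ is the restriction of $\widehat F$ for some $F\in H^\infty(E)$ with $\|F\|=c$.*

*Proof.* Assume $\zeta=0$ and fix $0<r<R$. We first show that the operators (4) have no common kernel.

Let $\sigma\in\Sigma$ be faithful. By (1), any representation $\tau$ embeds isometrically in $\sigma^{(\infty)}$. The embedding remains isometric after tensoring with $E^{\otimes j}$. So for each nonzero $y\in E^{\otimes j}\otimes H_\tau$ there is an $M$-map $u:H_\tau\to H_\sigma$ with $(1\otimes u)y\ne0$. We may scale it so that $\|u\|<r$.

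Let $x\in K$ have a nonzero component $x_k$. Apply this observation once with $H_\tau=H$, and then $k$ times with $H_\tau=E\otimes H_\sigma$. We obtain an $M$-map $C_0:H\to H_\sigma$ and points $u_k,\dots,u_1$ over $\sigma$, of norm less than $r$, such that
$$v:=u_1(1\otimes u_2)\cdots(1\otimes u_k)(1\otimes C_0)x_k\ne0.$$
Let $z$ be the $(k+1)\times(k+1)$ matrix with $u_1,\dots,u_k$ on the superdiagonal and zeros elsewhere. Let $C=\operatorname{col}(0,\dots,0,C_0)$. Then $\|z\|<r$, and the top coordinate of $W_{z,C}x$ is $r^{-k}v\ne0$, as required.

If $z^{(k)}L_\theta=0$ for all $z$, then every $W_{z,C}$ annihilates every $\theta\otimes h$, so $\theta=0$. This proves uniqueness.

Now let $R=1$ and $c<\infty$. The series $F_r=\sum r^kT_{\theta_k}$ converges in norm in $A$, and $\widehat{F_r}(z)=f(rz)$ for $\|z\|<1$. Each $W=W_{z,C}$ is an intertwiner $s\to z/r$. So, with $T$ as in Lemma 1,
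$$W\rho_s(F_r)=\widehat{F_r}(z/r)W=f(z)W=WT.$$
Hence $\rho_s(F_r)=T$ and $\|F_r\|\le c$.

Let $F$ be an ultraweak cluster point of $F_r$ as $r\to1$. Then $\|F\|\le c$, and $\widehat F(z)=\lim_{r\to1}f(rz)=f(z)$ for $\|z\|<1$. Finally, $c\le\|F\|$ because each $\rho_z$ is contractive. ∎
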